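\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{Remark}{\begin{remark}\rm}{\end{remark}}
\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\crl}[1]{\left\{#1\right\}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cs}{(\Sigma)}
\newcommand{\cd}{(\mathrm{D})}
\newcommand{\csd}{(\Sigma\mathrm{D})}

\title{Processes of class $\cs$, last zeros and optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheridito, Nikeghbali and Platen showed that, under an integrability condition,
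a process of class $\cs$ is determined by its limit and its last zero.
We give a short proof of their theorem in its full generality.
It rests on optional stopping, martingale convergence and the orthogonality of martingale
differences. No stochastic integral, local time or Doob--Meyer decomposition is needed.
The idea is to prove the representation formula first, on a single excursion,
and to deduce the integrability of the martingale and finite variation parts from it.
We also derive their other two representation results in one argument.\\[2mm]
{\bf Keywords:} Processes of class $\cs$, last passage times, optional stopping,
relative martingales.
\end{abstract}

\noindent
{\bf Notation:}
We work on a probability space $(\Omega,\F,\p)$ with a filtration $(\F_t)_{t\ge0}$
that fulfills the usual conditions. Semimartingales are c\`adl\`ag, relations between random
variables hold almost surely, and stopping times may be infinite.
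A measurable process $(X_t)$ is of class $\cd$ if the variables $X_T1_{\crl{T<\infty}}$, with $T$
ranging over all stopping times, are uniformly integrable.
As in \cite{CNP}, the conditional expectation of a possibly non-integrable $Z$ is
$\E{Z\mid\mathcal G}=\sup_{m\in\mathbb Z}\inf_{n\in\mathbb Z}\E{m\wedge(n\vee Z)\mid\mathcal G}$.
By restricting to the sets $\crl{|U|\le k}$ one sees that
$\E{UZ\mid\mathcal G}=U\E{Z\mid\mathcal G}$ if $Z$ is integrable and $U$ is real-valued and
$\mathcal G$-measurable.

\section{Introduction}

The class $\cs$ goes back to Yor \cite{Y} and Nikeghbali \cite{N}, who considered non-negative
processes. We use the signed version of Cheridito et al.\ \cite{CNP}.

\begin{definition}
A process $X_t=N_t+A_t$ is of class $\cs$ if\\[2mm]
\hspace*{5mm}{\rm(1)} $(N_t)$ is a local martingale,\\[1mm]
\hspace*{5mm}{\rm(2)} $(A_t)$ is adapted, continuous and of finite variation, with $A_0=0$,\\[1mm]
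\hspace*{5mm}{\rm(3)} the measure $dA_t$ is carried by $\crl{t:X_t=0}$.\\[2mm]
If it is also of class $\cd$, it is said to be of class $\csd$.
Its last zero is $L=\sup\crl{t:X_t=0}$, where $\sup\emptyset=0$.
\end{definition}

The main result of \cite{CNP}, Theorem 3.1 there and below, gives conditions under which
such a process converges and satisfies
\begin{equation}\label{intro}
X_T=\E{X_\infty1_{\crl{L\le T}}\mid\F_T}.
\end{equation}
It contains the formula of Madan et al.\ \cite{MRY} for put prices in terms of last passage
times. It has two parts. In the first, $(X_t)$ is of class $\cd$. In the second, this is only
required of $q(A_t)X_t$ for some Borel function $q$ without zeros.

The proof in \cite{CNP} begins by showing that, in the first case, $(N_t)$ is a uniformly
integrable martingale. This takes Tanaka's formula for semimartingales with jumps, the Doob--Meyer
decompositions of $(X_t^+)$ and $(X_t^-)$, and the uniqueness of the canonical decomposition.
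Then $(N_t)$ is stopped at the first zero of $(X_t)$ after $T$, a device due to
Az\'ema and Yor \cite[Proposition 2.2]{AYzeros}. The second part is reduced to the first by proving
that $h(A_t)X_t$ is of class $\cs$ for bounded Borel functions $h$. This takes
integration by parts and a monotone class argument for stochastic integrals.
Formula \eqref{intro} is closely tied to the relative martingales of Az\'ema et al.\ \cite{AMY},
where, as noted in Najnudel and Nikeghbali \cite{NN}, the non-negative class $\csd$ case is
essentially contained. Extensions to signed measures and to discontinuous finite variation parts
are given in Eyi Obiang et al.\ \cite{EOM,EMM} and Li \cite{Li}; these works also rely on
stochastic calculus.

We keep the stopping time of Az\'ema and Yor but reverse the order of the argument.
Between $T$ and the next zero, $(A_t)$ is constant. So on this interval $q(A_t)X_t$ is
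itself a local martingale, and it is of class $\cd$ by assumption. This proves the
formula in both cases at once, before anything is known about the integrability of $(N_t)$
or $(A_t)$. The formula, in turn, expresses the conditional increments of $(A_t)$ through
$X_\infty$ and $L$, and so bounds the expected total variation of $(A_t)$ by $\E{|X_\infty|}$.
For this step we use the classical approximation of a continuous compensator by discrete
ones (see Fisk \cite{F} and Dol\'eans \cite{D}), whose proof we include.

Section \ref{secPrel} carries out these two steps, and Subsection \ref{subsecLP} reads
off the theorem. Subsection \ref{subsecInt} is not needed for it. There we
obtain the remaining representation results of \cite{CNP}, Theorems 3.8 and 3.9, together.

\section{Preliminaries}\label{secPrel}

We use the following textbook facts (see, for instance, Dellacherie and Meyer \cite{DM}).
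The d\'ebut of a progressive set is a stopping time. A local martingale of class $\cd$ is a
uniformly integrable martingale, so it converges almost surely and in $L^1$, and optional
stopping applies to it at all stopping times. If $Z$ is integrable and
$\bigvee_t\F_t$-measurable, the martingale $\E{Z\mid\F_t}$ converges almost surely to $Z$.

\begin{lemma}\label{lemmaexc}
Let $(X_t)$ be of class $\cs$ and $q:\mathbb R\to\mathbb R$ a Borel function such that
$Y_t=q(A_t)X_t$ is of class $\cd$. Then $Y_t$ converges almost surely on $\crl{L<\infty}$.
Define $Y_\infty$ as the limit on this set and as $0$ on $\crl{L=\infty}$.
Then $Y_\infty$ is integrable, and
\begin{equation}\label{repY}
Y_T=\E{Y_\infty1_{\crl{L\le T}}\mid\F_T}\quad\mbox{for every stopping time }T.
\end{equation}
\end{lemma}

\begin{proof}
Consider the stopping time $d=\inf\crl{t>T:X_t=0}$, where $\inf\emptyset=\infty$.
One has $\crl{d=\infty}=\crl{L\le T}$ and, by right-continuity, $X_d=0$ on $\crl{d<\infty}$.
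Since $(A_t)$ is continuous and $(X_t)$ has no zero in $(T,d)$, $(A_t)$ is constant on $[T,d]$.
Therefore,
$$
M_t:=Y_{t\wedge d}-Y_{t\wedge T}=\eta K_t,\quad\mbox{where}\quad
\eta=q(A_T)1_{\crl{T<\infty}},\quad K_t=N_{t\wedge d}-N_{t\wedge T}.
$$
The first expression shows that $(M_t)$ is of class $\cd$. The second shows that it is a local
martingale, because $\eta$ is $\F_T$-measurable and $(K_t)$ is a local martingale vanishing on
$[0,T]$. (Stop along a reducing sequence, and at $T$ on $\crl{|\eta|>n}$, to make
$(K_t)$ uniformly integrable and $\eta$ bounded. Then
$\E{\eta K_S}=\E{\eta K_{S\vee T}}=\E{\eta K_T}=0$ for all stopping times $S$.)
So $M_t$ converges almost surely to a limit $M_\infty$ with $\E{M_\infty\mid\F_T}=M_T=0$.

For $T=n\in\mathbb N$, this shows that $Y_t$ converges on $\crl{L\le n}$.
Hence it converges on $\crl{L<\infty}$, and $Y_\infty$ is integrable by Fatou's lemma.
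For general $T$ one has $M_\infty=Y_\infty1_{\crl{L\le T}}-Y_T$, and \eqref{repY} follows.
\end{proof}

The second lemma supplies the additional convergence properties of processes of class $\csd$.

\begin{lemma}\label{lemmavar}
Let $(X_t)$ be of class $\csd$, and let $V_t$ be the total variation of $A$ on $[0,t]$. Then
\begin{itemize}
\item[{\rm(1)}] $X_t$ converges almost surely and in $L^1$, and its limit $X_\infty$ vanishes on
$\crl{L=\infty}$.
\item[{\rm(2)}] $\E{V_\infty}\le\E{|X_\infty|}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Define $X_\infty$ by Lemma \ref{lemmaexc} with $q\equiv1$. By \eqref{repY} and
right-continuity, $|X_t|\le\E{|X_\infty|\mid\F_t}$ for all $t$ simultaneously.
The right side tends to $|X_\infty|$, which is $0$ on $\crl{L=\infty}$.
So $X_t\to X_\infty$ on this set too, and uniform integrability gives convergence in $L^1$.

(2) Suppose first that $V_\infty\le c$ for a constant $c$. Then $N_t=X_t-A_t$ is of
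class $\cd$, hence a martingale. For a partition $s=t_0<\dots<t_n=t$, set
$\Delta_i=A_{t_i}-A_{t_{i-1}}$ and $\delta_i=\E{\Delta_i\mid\F_{t_{i-1}}}$. By \eqref{repY},
\begin{equation}\label{delta}
\delta_i=\E{X_{t_i}-X_{t_{i-1}}\mid\F_{t_{i-1}}}
=\E{X_\infty1_{\crl{t_{i-1}<L\le t_i}}\mid\F_{t_{i-1}}}.
\end{equation}
The martingale differences $\Delta_i-\delta_i$ are orthogonal. So, by continuity of $(A_t)$ and
bounded convergence,
\begin{equation}\label{orth}
\E{\Big(A_t-A_s-\sum_i\delta_i\Big)^2}\le\sum_i\E{\Delta_i^2}\le c\,\E{\max_i|\Delta_i|}\to0
\end{equation}
as the mesh tends to $0$. Together, \eqref{delta} and \eqref{orth} give
$$
\E{|A_t-A_s|}\le\E{|X_\infty|1_{\crl{s<L\le t}}}.
$$
Sum this over the intervals $(k2^{-m},(k+1)2^{-m}]$, $k\ge0$, and let $m\to\infty$.
Monotone convergence yields (2).

In general, set $R=\inf\crl{t:V_t\ge c}$. The stopped process $(X_{t\wedge R})$ is of class $\csd$
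with limit $X_R$. The case just treated and \eqref{repY} give
$\E{V_\infty\wedge c}\le\E{|X_R|}\le\E{|X_\infty|}$. Now let $c\to\infty$.
\end{proof}

\section{Representation results}\label{secRep}

\subsection{Representations in terms of the last zero}\label{subsecLP}

\begin{theorem}\label{thmmain}
{\rm(Cheridito--Nikeghbali--Platen \cite[Theorem 3.1]{CNP})}\\
For a process $(X_t)$ of class $\cs$ and a Borel function $f:\mathbb R\to\mathbb R$,
consider the identity
\begin{equation}\label{rep}
f(A_T)X_T=\E{f(A_\infty)X_\infty1_{\crl{L\le T}}\mid\F_T}.
\end{equation}
\begin{itemize}
\item[{\rm(1)}] If $(X_t)$ is of class $\cd$, then $X_t$, $N_t$, $A_t$ converge almost surely and in
$L^1$ to integrable limits $X_\infty$, $N_\infty$, $A_\infty$, and \eqref{rep} holds for every
stopping time $T$.
\item[{\rm(2)}] If $q(A_t)X_t$ is of class $\cd$ for some Borel function
$q:\mathbb R\to\mathbb R\setminus\crl{0}$, then $X_t$, $N_t$, $A_t$ converge almost surely on
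$\crl{L<\infty}$ to finite limits $X_\infty$, $N_\infty$, $A_\infty$, and \eqref{rep} holds for
every stopping time $T<\infty$.
\end{itemize}
In either case, $f\equiv1$ gives \eqref{intro} for all stopping times $T<\infty$.
\end{theorem}

\begin{proof}
(2) Apply Lemma \ref{lemmaexc} to $Y_t=q(A_t)X_t$. On $\crl{L<\infty}$ one has $A_t=A_L$ for
$t\ge L$. So on this set, $A_t\to A_\infty=A_L$, $X_t\to X_\infty=Y_\infty/q(A_\infty)$ and
$N_t\to N_\infty=X_\infty-A_\infty$. The values assigned to the limits on $\crl{L=\infty}$ play no
role. Since $A_\infty=A_T$ on $\crl{L\le T}$,
$$
\E{f(A_\infty)X_\infty1_{\crl{L\le T}}\mid\F_T}
=\frac{f(A_T)}{q(A_T)}\,\E{Y_\infty1_{\crl{L\le T}}\mid\F_T}=f(A_T)X_T.
$$
(1) By Lemma \ref{lemmavar}, $X_t$ converges almost surely and in $L^1$, and $V_\infty$ is
integrable. So $A_t$ and $N_t=X_t-A_t$ converge in both senses as well. The last display, with
$q\equiv1$, is now valid for every stopping time $T$.
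\end{proof}

\subsection{Conditional distributions and stochastic integral representations}\label{subsecInt}

From now on, $(X_t)$ is a non-negative process of class $\cs$. Then $(A_t)$ is increasing. Indeed,
if $(X_t)$ is of class $\cd$ and $V_\infty$ is bounded, this follows from \eqref{orth}, since
$\delta_i\ge0$ by \eqref{delta}. In general, apply this case to $1_{\crl{R_n>0}}X_{t\wedge R_n}$ for
stopping times $R_n\uparrow\infty$ that reduce $(N_t)$ and satisfy $V_{R_n}\le n$.

For $x\ge0$ set $\tau_x=\inf\crl{t:A_t>x}$. Then $\crl{A_t\le x}=\crl{t\le\tau_x}$. Moreover,
$X_{\tau_x}=0$ on $\crl{\tau_x<\infty}$, as otherwise $(A_t)$ would stay equal to $x$ for a while
after $\tau_x$. The next statement involves a stochastic integral, and we need the following
special case of the balayage formula of Az\'ema and Yor (see Revuz and Yor \cite[Section VI.4]{RY}).

\begin{lemma}\label{lemmabal}
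Let $(S_t)$ be a semimartingale with $S_{\tau_x}=0$ on $\crl{\tau_x<\infty}$ for each $x\ge0$.
Then for all bounded Borel functions $k:\mathbb R_+\to\mathbb R$ and stopping times $T<\infty$,
$$
k(A_T)S_T=k(0)S_0+\int_0^Tk(A_u)\,dS_u.
$$
\end{lemma}

\begin{proof}
For $k=1_{[0,x]}$, both sides equal $S_{T\wedge\tau_x}$. The monotone class theorem and
dominated convergence for stochastic integrals give the general case.
\end{proof}

The following result is Theorem 3.8 of \cite{CNP} if $a=\infty$, and it contains their Theorem 3.9.
The martingale $(W_t)$ in the proof is of the type introduced by Az\'ema and Yor \cite{AYsko}.
Such martingales are used for crossing probabilities in \cite{N} and \cite[Corollary 2.4]{CNP}.

\begin{theorem}\label{thmlaw}
Let $a\in(0,\infty]$, and let $f:\mathbb R_+\to\mathbb R_+$ be a Borel function that is bounded on
$[0,x]$ for every $x<a$ and vanishes on $[a,\infty)$. Set $F(x)=\int_0^xf(y)\,dy$.
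Suppose that $Y_t=f(A_t)X_t$ is of class $\cd$ and tends to $Y_\infty=1$ almost surely.
\begin{itemize}
\item[{\rm(1)}] If $F(a)<\infty$, then $A_t=0$ and $f(0)X_t=1$ for all $t\ge0$.
\item[{\rm(2)}] If $F(a)=\infty$, then $L<\infty$, $A_\infty=A_L<a$, and $X_t$ has a strictly
positive finite limit. For every stopping time $T$ one has $Y_T=\p[L\le T\mid\F_T]$ and
\begin{equation}\label{law}
\p[A_\infty>x\mid\F_T]=1_{\crl{A_T>x}}+1_{\crl{A_T\le x}}(1-Y_T)e^{F(A_T)-F(x)},\quad x\ge0.
\end{equation}
If $h:[0,a)\to\mathbb R$ is a Borel function with $\int_0^a|h|e^{-F}dF<\infty$, and
$h^F(x)=e^{F(x)}\int_x^ahe^{-F}dF$, then
\begin{align}
\E{h(A_\infty)\mid\F_T}&=h(A_T)Y_T+h^F(A_T)(1-Y_T)\label{price}\\
&=h(0)Y_0+h^F(0)(1-Y_0)+\int_0^T(h-h^F)(A_u)f(A_u)\,dN_u.\label{hedge}
\end{align}
\end{itemize}
\end{theorem}

\begin{proof}
Since $Y_t\to1$, one has $L<\infty$, $A_\infty=A_L$ and $f(A_\infty)>0$. So $A_\infty<a$ and
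$X_t\to1/f(A_\infty)$. Lemma \ref{lemmaexc} gives $Y_T=\p[L\le T\mid\F_T]\in[0,1]$.

Fix $x<a$ and apply Lemma \ref{lemmabal} to $(X_t)$ and $k=e^Ff1_{[0,x]}$. As
$\int_0^Tk(A_u)\,dA_u=e^{F(A_T\wedge x)}-1$, the local martingale
$W_t=1-Y_0-\int_0^tk(A_u)\,dN_u$ satisfies
$$
W_T=1_{\crl{A_T>x}}e^{F(x)}+1_{\crl{A_T\le x}}e^{F(A_T)}(1-Y_T)
$$
for all stopping times $T<\infty$. So it is bounded and converges to
$e^{F(x)}1_{\crl{A_\infty>x}}$. Optional stopping gives \eqref{law} for $x<a$ and every $T$.
Taking $T=0$ and $x\uparrow a$, one finds $(1-Y_0)e^{-F(a)}=0$.
If $F(a)<\infty$, it follows that $Y_0=1$. Then $L=0$, and (1) holds.

Now let $F(a)=\infty$. For $x\ge a$, both sides of \eqref{law} vanish. Thus, given $\F_T$, the law of
$A_\infty$ has mass $Y_T$ at $A_T$ and density $(1-Y_T)e^{F(A_T)-F(y)}f(y)$ on $(A_T,a)$.
The case $T=0$ shows that $h(A_\infty)$ is integrable, and integrating $h$ gives \eqref{price}.

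To prove \eqref{hedge}, set $\varphi=(h-h^F)f$ on $[0,a)$ and $\varphi=0$ elsewhere. On $[0,a)$,
the function $h^F$ is locally absolutely continuous with derivative $-\varphi$.
Let $(H_t)$ be the martingale $\E{h(A_\infty)\mid\F_t}$. Then $S_t=H_t-h^F(A_t)$ is a
semimartingale with $dS_t=dH_t+\varphi(A_t)\,dA_t$, and \eqref{price} says that
$S_T=\varphi(A_T)X_T$. In particular, $S_{\tau_x}=0$ on $\crl{\tau_x<\infty}$.
Apply Lemma \ref{lemmabal} to $(S_t)$ with $g=1/(1+|\varphi|)$, and to $(X_t)$ with the bounded
function $g\varphi$. The left sides agree, and so do the initial values and the integrals with
respect to $(A_t)$. Hence,
$$
\int_0^tg(A_u)\,dH_u=\int_0^t(g\varphi)(A_u)\,dN_u,\quad t\ge0.
$$
Recall the associativity of stochastic integrals (Protter \cite[Chapter IV]{Pr}): if $K$ is
$Z$-integrable, a predictable process $J$ is integrable with respect to $\int K\,dZ$ exactly when
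$JK$ is $Z$-integrable, and then the two integrals coincide. Used on both sides with $J=1/g(A)$, it
shows that $\varphi(A)$ is $N$-integrable and $H_t-H_0=\int_0^t\varphi(A_u)\,dN_u$.
This is \eqref{hedge}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMY} J. Az\'ema, P.-A. Meyer and M. Yor (1992). Martingales relatives.
S\'eminaire de Probabilit\'es XXVI, Lecture Notes in Math. 1526, 307--321.

\bibitem{AYsko} J. Az\'ema and M. Yor (1979). Une solution simple au probl\`eme de Skorokhod.
S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math. 721, 90--115.

\bibitem{AYzeros} J. Az\'ema and M. Yor (1992). Sur les z\'eros des martingales continues.
S\'eminaire de Probabilit\'es XXVI, Lecture Notes in Math. 1526, 248--306.

\bibitem{CNP} P. Cheridito, A. Nikeghbali and E. Platen (2009). Processes of class $\cs$, last
passage times and drawdowns. arXiv:0910.5493. Statement numbers refer to the version of October 2009.

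\bibitem{DM} C. Dellacherie and P.-A. Meyer (1978, 1982). Probabilities and Potential, A and B.
North-Holland.

\bibitem{D} C. Dol\'eans (1967). Processus croissants naturels et processus croissants
tr\`es-bien-mesurables. C. R. Acad. Sci. Paris 264, 874--876.

\bibitem{EMM} F. Eyi Obiang, P. J. Mbenangoye and O. Moutsinga (2021). Characterization of a new class
of stochastic processes including all known extensions of the class $\cs$. arXiv:2108.11984.

\bibitem{EOM} F. Eyi Obiang, Y. Ouknine and O. Moutsinga (2014). On the study of processes of classes
$\Sigma(H)$ and $\Sigma_s(H)$. arXiv:1407.3728.

\bibitem{F} D. L. Fisk (1965). Quasi-martingales. Trans. Amer. Math. Soc. 120, 369--389.

\bibitem{Li} L. Li (2018). Characterisation of honest times and optional semimartingales of
class-$\cs$. arXiv:1801.03873.

\bibitem{MRY} D. Madan, B. Roynette and M. Yor (2008). Option prices as probabilities.
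Finance Research Letters 5, 79--87.

\bibitem{NN} J. Najnudel and A. Nikeghbali (2009). On some universal $\sigma$-finite measures and some
extensions of Doob's optional stopping theorem. arXiv:0906.1782.

\bibitem{N} A. Nikeghbali (2006). A class of remarkable submartingales.
Stochastic Process. Appl. 116, 917--938.

\bibitem{Pr} P. Protter (2005). Stochastic Integration and Differential Equations, 2nd edition.
Springer.

\bibitem{RY} D. Revuz and M. Yor (1999). Continuous Martingales and Brownian Motion, 3rd edition.
Springer.

\bibitem{Y} M. Yor (1979). Les in\'egalit\'es de sous-martingales, comme cons\'equences de la relation
de domination. Stochastics 3, 1--15.

\end{thebibliography}

\end{document}
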